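\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Core}{\operatorname{Core}}
\newcommand{\Rad}{\operatorname{Rad}}

\title{The anchored Cheeger constant of slightly supercritical percolation clusters on nonamenable graphs, with an application to their cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

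\begin{document}
\maketitle

\begin{abstract}
\noindent We show that, for Bernoulli bond percolation on a quasi-transitive graph with $p_c<p_{2\to2}$, every infinite cluster has anchored Cheeger constant of order $(p-p_c)^2$. This settles a problem left open by Hutchcroft (2024), whose lower bound is smaller by a factor $\log(1/(p-p_c))$. The underlying isoperimetric inequality holds at all volumes simultaneously, up to an additive error that has an exponential tail uniformly as $p\downarrow p_c$. The proof compares finite subsets of an infinite cluster with finite clusters, and counts their possible boundaries by joining the boundary edges in pairs. We apply the same comparison to the core of an infinite cluster, and find that its anchored Cheeger constant is of order $p-p_c$.
\end{abstract}

\section{Introduction}

In this paper, we determine how well an infinite percolation cluster on a nonamenable graph expands when the parameter is just above its critical value, say $p=p_c+\eps$. On a regular tree, the answer can be read off from the decomposition of a supercritical branching process into infinite lines of descent and finite trees. The infinite lines branch about once in $\eps^{-1}$ steps, and each step carries a finite tree of mean size about $\eps^{-1}$. So one edge leading to infinity is needed for every $\eps^{-2}$ vertices of the cluster, or for every $\eps^{-1}$ vertices on the infinite lines. On a graph with cycles there is no such independence structure, and the first of these two orders was known only up to a logarithmic factor. We show that both orders are exact.

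We begin by defining the anchored Cheeger constant and the threshold $p_{2\to2}$. After that, we present the results and the strategy of the proof, and we end the introduction with a discussion of the literature.

\subsection{Anchored expansion of percolation clusters}

Let $G=(V,E)$ be a connected graph with maximal degree $\Delta<\infty$. In Bernoulli bond percolation, every edge is \emph{open} with probability $p$, independently of the other edges. We write $\omega$ for the subgraph of open edges, $K_x$ for the cluster of $x$ in $\omega$, and $|K_x|$ for its number of vertices. We fix a vertex $v$ and set $K=K_v$. The critical probability $p_c$ is the infimum of the values of $p$ for which $\P(|K|=\infty)>0$. Throughout, $\eps=p-p_c$.

For a finite set $W\subset V$, let $\partial W$ be the set of edges of $G$ with exactly one endpoint in $W$, let $\partial_\omega W$ be the set of open edges in $\partial W$, and let $\omega[W]$ be the subgraph of $\omega$ induced by $W$. Set
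$$\cW=\{W\subset V: W\text{ is finite},\ v\in W,\ \omega[W]\text{ is connected}\}.$$

An infinite cluster typically contains arbitrarily long bare paths, so one cannot expect its Cheeger constant to be positive. Benjamini, Lyons and Schramm \cite{BLS} therefore introduced the following quantity. For an infinite, connected, locally finite graph $\Gamma$ with a vertex $o$, the \emph{anchored Cheeger constant} is
$$\Phi^*(\Gamma)=\lim_{n\to\infty}\inf\left\{\frac{|\partial_\Gamma W|}{\sum_{w\in W}\deg_\Gamma(w)}: o\in W,\ W\text{ connected in }\Gamma,\ n\le |W|<\infty\right\},$$
where $\partial_\Gamma W$ is the edge boundary in $\Gamma$. Its value does not depend on $o$. If it is positive, then $\Gamma$ has \emph{anchored expansion}.

Finally, let $T_p(x,y)=\P(x\leftrightarrow y)$ be the matrix of connection probabilities, and let $\|T_p\|$ be its norm as an operator on $\ell^2(V)$. Following \cite{Hhyp,HL2}, set
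$$p_{2\to2}=\sup\{p\in[0,1]:\|T_p\|<\infty\}.$$

\subsection{Results and methods}

We work under the following conditions.
\begin{description}
\item[(C1)] $G$ is connected, locally finite and quasi-transitive.
\item[(C2)] $p_c<p_{2\to2}$.
\end{description}
The best earlier estimate is due to Hutchcroft. (Numbered references to his papers follow the arXiv versions.)

\begin{theorem}[{\cite[Theorem 1.8]{HII}}]\label{thm.old}
Suppose that {\bf(C1)} and {\bf(C2)} hold. There are constants $c,C>0$ such that for every $p\in(p_c,1]$, almost surely, every infinite cluster $K$ satisfies
$$\frac{c(p-p_c)^2}{\log(1/(p-p_c))}\le\Phi^*(K)\le C(p-p_c)^2.$$
\end{theorem}

Hutchcroft describes the logarithm as ``presumably unnecessary''. Our main result confirms this.

\begin{theorem}\label{thm.main}
Suppose that {\bf(C1)} and {\bf(C2)} hold. There are constants $c,C>0$ such that for every $p\in(p_c,1]$, almost surely, every infinite cluster $K$ satisfies
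$$c(p-p_c)^2\le\Phi^*(K)\le C(p-p_c)^2.$$
\end{theorem}

The upper bound is that of Theorem \ref{thm.old}. We will derive the lower bound from the following estimate, which applies to sets of all sizes at once.

\begin{theorem}\label{thm.tail}
Suppose that {\bf(C1)} and {\bf(C2)} hold. There are constants $a,\delta,C>0$ such that for all $\eps\in(0,\delta]$, $v\in V$ and $u\ge0$,
$$\P\Big(|\partial_\omega W|\le a\eps^2|W|-u\text{ for some }W\in\cW\ \Big|\ |K|=\infty\Big)\le Ce^{-u}.$$
\end{theorem}

Condition (C2) is known as the \emph{$L^2$ boundedness condition}. It forces $G$ to be nonamenable. It holds for all nonamenable Gromov hyperbolic quasi-transitive graphs \cite{Hhyp}, for all graphs with a quasi-transitive nonunimodular group of automorphisms \cite{Hnon}, and for some Cayley graph of every finitely generated nonamenable group (see \cite[Section 1]{HL2}). According to a recent preprint \cite{OpenAI}, it holds for every nonamenable graph that satisfies (C1). Our proofs do not use that preprint, but with it, all our theorems apply to every such graph.

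We now explain where the logarithm comes from. By an argument of Pete \cite[Appendix]{CP}, a set $W\in\cW$ with $n$ vertices and $m$ open boundary edges can be turned into a finite cluster by closing these edges. A finite cluster of size $n$ has probability $\exp(-\Theta(\eps^2n))$ \cite{HI}, but there are about $(n/m)^m$ ways to choose the $m$ edges. When $m$ is of order $\eps^2n$, this is a loss of $\eps^{-2}$ per edge. Asking that the $m$ edges lead to infinity along disjoint paths recovers only one power of $\eps$. We obtain the second power in three steps.
\begin{enumerate}
\item We enlarge $W$ until it cannot be enlarged further without increasing its boundary. Then the $m$ boundary edges are linked to infinity by edge-disjoint paths, and any one of them could carry an extra path.
\item We use this to join the boundary edges in pairs, by edge-disjoint open paths outside $W$, so that two further paths to infinity remain for each pair. A doubled edge may be paired with itself.
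\item By (C2), the sum over both ends of a joining path is of order $n$ rather than $n^2$. The two paths to infinity have probability of order $\eps^2$. So each pair contributes a factor of order $\eps^2n$, which is the right order to be absorbed by the tail of the finite cluster.
\end{enumerate}
The outcome is Proposition \ref{prop.comparison}, an inequality between the infinite cluster and the finite clusters that needs no symmetry of $G$. In Section \ref{sec.main}, we deduce Theorems \ref{thm.main} and \ref{thm.tail} from it. In Section \ref{sec.core}, we use it again to show that the core of an infinite cluster has anchored Cheeger constant of order $p-p_c$; the statement is given there.

\subsection{Related work}

The question of whether infinite clusters on nonamenable graphs have anchored expansion goes back to \cite{BLS}. Chen and Peres \cite{CP} answered it for $p$ close to $1$ and for supercritical Galton--Watson trees. Hermon and Hutchcroft \cite{HH} answered it for all $p>p_c$ on transitive graphs, by proving that finite clusters have an exponential tail and applying Pete's argument. The sharp near-critical form of this tail was found in \cite{HI}, and it is the main external input to our proofs. Bounds on the isoperimetric profiles of clusters and their cores are announced in \cite{HII} for a third paper, which to our knowledge has not appeared.

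Recently, Diskin, Lichev, Radhakrishnan, Sudakov and Verhoeven \cite{DLRSV} proved that, for fixed $p>p_c$, the infinite cluster inherits the anchored isoperimetry of any transitive graph. They also start from sets that cannot be enlarged without increasing the boundary, and we adopt their name \emph{boundary-minimisers}. The boundaries of such sets are the important separators of Marx \cite{Marx}. The logarithmic loss that is avoided in \cite{DLRSV} is a loss in the volume. Their argument thins the configuration from $p$ to some $q\in(p_c,p)$ at a cost $4p/(p-q)$ per boundary edge, which is at least of order $\eps^{-1}$, and they do not study the limit $p\downarrow p_c$. We do not use thinning or sprinkling.

The picture of a slightly supercritical cluster as an expander whose edges are stretched to length $\eps^{-1}$ and decorated with finite trees was made precise for the Erd\H os--R\'enyi graph by Ding, Kim, Lubetzky and Peres \cite{DKLP}. On $\mathbb Z^d$ in high dimensions, the near-critical orders of the diffusivity and the time constant were recently found by Gu, Hutchcroft and Li \cite{GHL}.

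\section{The comparison with finite clusters}\label{sec.comparison}

This section contains the main new argument. Here, $G$ is any infinite connected graph with maximal degree $\Delta<\infty$, and $p\in(0,1)$. We write $T=T_p$, we suppose that $\|T\|\le\tau<\infty$, and we set
$$\theta=\sup_{x\in V}\P(|K_x|=\infty),\qquad \rho=\frac p{1-p},\qquad \Lambda=8\Delta^2\tau^3\theta^2.$$

Paths are self-avoiding and may have length zero, and a \emph{ray} is an infinite path. We will use the Harris and BK inequalities \cite[Chapter 2]{Grimmett}. The latter extends to connections to infinity by approximating them with connections to distance $r$. We also use Menger's theorem in the following form, which follows from the finite version by compactness: if $W$ is a finite set in a locally finite multigraph, and every finite $W'\supset W$ has at least $k$ boundary edges, then there are $k$ edge-disjoint rays that start in $W$.

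\subsection{Boundary-minimisers}

Let $A\ni v$ be a finite set of vertices. The vertex set $V(K)$ equals $A$ exactly when $A\in\cW$ and $\partial_\omega A=\emptyset$. Since the states of the edges in $\partial A$ are independent of $\omega[A]$, for every $F\subset\partial A$ and every non-negative function $f$ on finite subgraphs of $G$,
\begin{equation}\label{eq.closing}
\E\big[f(\omega[A]);\,A\in\cW,\ \partial_\omega A=F\big]=\rho^{|F|}\,\E\big[f(K);\,V(K)=A\big].
\end{equation}
This is the change of measure in Pete's argument.

We call $W\in\cW$ a \emph{boundary-minimiser} if $|\partial_\omega W'|>|\partial_\omega W|$ for every $W'\in\cW$ that strictly contains $W$. Let $\cM$ be the set of boundary-minimisers $W$ with $\partial_\omega W\ne\emptyset$. The next lemma shows that it is enough to consider these sets.

\begin{lemma}\label{lem.enlarge}
Suppose that $\E[|K|^m;|K|<\infty]<\infty$ for all $m$. Then, almost surely on $\{|K|=\infty\}$, every $W\in\cW$ is contained in some $W'\in\cM$ with $|\partial_\omega W'|\le|\partial_\omega W|$.
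\end{lemma}

\begin{proof}
By \eqref{eq.closing}, the expected number of sets in $\cW$ with exactly $m$ open boundary edges is at most $\rho^m\E[(\Delta|K|)^m;|K|<\infty]$. So, almost surely, there are finitely many such sets for each $m$. Among the sets in $\cW$ that contain $W$, consider those with the fewest open boundary edges, and let $W'$ be a largest one. Then $W'$ is a boundary-minimiser, and $\partial_\omega W'\neq\emptyset$ because $K$ is infinite.
\end{proof}

Let $\omega^A$ be the subgraph of $\omega$ induced by $V\setminus A$. For $e\in\partial A$, let $e^+$ be the endpoint of $e$ that is not in $A$. We call a non-empty set $F\subset\partial A$ \emph{tight} if, for every $e\in F$, there are $|F|+1$ edge-disjoint rays in $\omega^A$, of which one starts at $h^+$ for each $h\in F$, and the remaining one starts at $e^+$. Whether $F$ is tight depends only on $\omega^A$.

\begin{lemma}\label{lem.tight}
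If $A\in\cM$, then $\partial_\omega A$ is tight.
\end{lemma}

\begin{proof}
Set $F=\partial_\omega A$, fix $e\in F$, and add to $\omega$ a second copy of $e$. Let $W'\supset A$ be finite, and let $W''$ be the vertex set of the component of $\omega[W']$ that contains $A$. Then $W''\in\cW$ and $\partial_\omega W''\subset\partial_\omega W'$. If $W''=A$, then all of $F$ and the copy of $e$ are boundary edges of $W'$. Otherwise, $|\partial_\omega W''|\ge|F|+1$, because $A$ is a boundary-minimiser. In both cases, $W'$ has at least $|F|+1$ boundary edges in the new graph.

By Menger's theorem, there are $|F|+1$ edge-disjoint rays from $A$ in the new graph. Follow each of them from its last visit to $A$. Their first edges are distinct, so they are precisely the edges of $F$ and the copy of $e$. Removing these first edges gives the required rays.
\end{proof}

\subsection{Counting tight sets}

We need the following standard fact on $T$-joins. For completeness, we prove it in the appendix.

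\begin{lemma}\label{lem.pairing}
Any list of $2g$ vertices of a connected graph, with repetitions allowed, can be split into $g$ pairs that are joined by $g$ edge-disjoint paths.
\end{lemma}

\begin{proposition}\label{prop.count}
For every finite $A\subset V$ and $m\ge1$,
$$\sum_{F\subset\partial A,\ |F|=m}\P(F\text{ is tight})\le\sum_{m/2\le g\le m}\frac{(\Lambda|A|)^g}{g!}.$$
\end{proposition}

\begin{proof}
For a list $\ell=((e_i,h_i),1\le i\le g)$ of pairs of edges in $\partial A$, let $\cD(\ell)$ be the event that there exist
\begin{itemize}
\item open paths $\eta_1,\dots,\eta_g$, where $\eta_i$ joins $e_i^+$ to $h_i^+$, and
\item $2g$ open rays, each of which starts at a vertex of one of these paths,
\end{itemize}
such that the $g$ paths and $2g$ rays are all edge-disjoint. We claim that
\begin{equation}\label{eq.lists}
\#\{F\subset\partial A:|F|=m,\ F\text{ is tight}\}\le\sum_{m/2\le g\le m}\frac1{g!}\sum_{\ell\in(\partial A\times\partial A)^g}\one_{\cD(\ell)}.
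\end{equation}

Let $F$ be tight, with $|F|=m$. Divide $F$ into classes, by putting $e$ and $h$ in the same class if $e^+$ and $h^+$ lie in the same cluster of $\omega^A$. In each class of odd size, duplicate one edge. This gives a multiset $F'$ in which every class has even size. Write $|F'|=2g$, so that $m/2\le g\le m$.

For each class of $F'$, tightness provides edge-disjoint rays in the corresponding cluster of $\omega^A$, one from $e^+$ for each element $e$ of the class. Indeed, at most one edge per class was duplicated. Rays in different clusters are disjoint, so we obtain $2g$ edge-disjoint open rays, one for each element of $F'$.

Next, apply Lemma \ref{lem.pairing} in each cluster. This splits $F'$ into pairs $(e_i,h_i)$, $1\le i\le g$, and gives edge-disjoint open paths $\eta_i$ from $e_i^+$ to $h_i^+$. These paths may share edges with the rays. However, the set $P$ of vertices on $\eta_1,\dots,\eta_g$ is finite, and every ray starts in $P$. Replace each ray by the part that begins at its last visit to $P$. Every edge of the new rays has an endpoint outside $P$, so they are edge-disjoint from the paths. Hence, $\cD(\ell)$ occurs for $\ell=((e_i,h_i),1\le i\le g)$.

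No edge occurs more than twice in $F'$, and no class contains two different edges that both occur twice. Thus, the $g$ pairs are distinct, and reordering them gives $g!$ different lists for which $\cD(\cdot)$ occurs. Each of these lists determines $F$, as the set of edges that appear in it. This proves \eqref{eq.lists}.

We will now estimate the right-hand side of \eqref{eq.lists}. On $\cD(\ell)$, assign each ray to a path that contains its starting point. Suppose that $j_i$ rays are assigned to $\eta_i$. Their starting points, which need not be distinct, cut $\eta_i$ into $j_i+1$ edge-disjoint paths. Summing over the starting points and using the BK inequality gives
$$\P(\cD(\ell))\le\theta^{2g}\sum_{j_1+\dots+j_g=2g}\ \prod_{i=1}^gT^{j_i+1}(e_i^+,h_i^+).$$
Let $\psi(x)$ be the number of edges $e\in\partial A$ with $e^+=x$. Then $\|\psi\|_2^2\le\Delta|\partial A|\le\Delta^2|A|$, so that
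$$\sum_{e,h\in\partial A}T^{j+1}(e^+,h^+)=\langle\psi,T^{j+1}\psi\rangle\le\tau^{j+1}\Delta^2|A|.$$
There are $\binom{3g-1}{g-1}\le8^g$ choices for the non-negative integers $j_1,\dots,j_g$, and $\sum_i(j_i+1)=3g$ for each of them. Therefore,
$$\sum_{\ell\in(\partial A\times\partial A)^g}\P(\cD(\ell))\le8^g\theta^{2g}\tau^{3g}(\Delta^2|A|)^g=(\Lambda|A|)^g.$$
Taking expectations in \eqref{eq.lists} completes the proof.
\end{proof}

Combining this count with \eqref{eq.closing} yields the comparison that we will use in the rest of the paper.

\begin{proposition}\label{prop.comparison}
Let $t>0$ satisfy $t\rho\le1/2$, and let $f$ be a non-negative function on finite subgraphs of $G$. Then,
$$\E\left[\sum_{W\in\cM}t^{|\partial_\omega W|}f(\omega[W])\right]\le2\,\E\left[\big(e^{t\rho\Lambda|K|}-1\big)f(K);\,|K|<\infty\right].$$
\end{proposition}

\begin{proof}
Fix a finite set $A\ni v$ and a non-empty set $F\subset\partial A$. The event that $F$ is tight is independent of the edges with an endpoint in $A$. So, by Lemma \ref{lem.tight} and \eqref{eq.closing},
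$$\E\big[f(\omega[A]);\,A\in\cM,\ \partial_\omega A=F\big]\le\rho^{|F|}\,\P(F\text{ is tight})\,\E\big[f(K);\,V(K)=A\big].$$
Multiply by $t^{|F|}$ and sum over $F$. By Proposition \ref{prop.count},
$$\sum_{F}(t\rho)^{|F|}\P(F\text{ is tight})\le\sum_{g\ge1}\frac{(\Lambda|A|)^g}{g!}\sum_{m=g}^{2g}(t\rho)^m\le2\big(e^{t\rho\Lambda|A|}-1\big).$$
It remains to sum over $A$.
\end{proof}

\section{Expansion of the infinite cluster}\label{sec.main}

From now on, we assume (C1) and (C2). Constants are positive and depend only on $G$. The values of $c$ and $C$ may change between lines, whereas numbered constants are fixed. We first collect the estimates that we take from the literature. Let $B(x,r)$ be the ball of radius $r$ around $x$ for the graph distance of $K_x$, and let $\Rad(K_x)$ be the supremum of the distances from $x$ in $K_x$.

\begin{fact}\label{fact.inputs}
There are constants $\delta\in(0,1)$, $c_0$ and $C$, with $p_c+\delta<p_{2\to2}$, such that for all $\eps\in(0,\delta]$ and $x\in V$,
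\begin{description}
\item[(E1)] $\P(n\le|K_x|<\infty)\le Cn^{-1/2}\exp(-c_0\eps^2n)$ for all $n\ge1$;
\item[(E2)] $\P(\Rad(K_x)\ge r)\le C\max(r^{-1},\eps)$ for all $r\ge1$;
\item[(E3)] $\P(|K_x|=\infty)\ge c_0\eps$.
\end{description}
Moreover, for all $p\in(p_c,1]$ and $x\in V$,
\begin{description}
\item[(E4)] $\lim_{r\to\infty}r^{-1}\log|B(x,r)|\le C\eps$ almost surely on $\{|K_x|=\infty\}$.
\end{description}
\end{fact}

Estimate (E1) is part of \cite[Theorem 1.1]{HI}. Estimate (E2) is part of \cite[Lemma 2.1]{HI}, whose hypothesis, the triangle condition, is implied by (C2). The bound (E3) is the mean-field bound of Aizenman and Barsky \cite{AB}; see \cite[Section 1]{HL2} for the quasi-transitive setting. Finally, (E4) follows from \cite[Theorem 1.5 and Proposition 2.1]{HII}.

We fix $\delta$ as in Fact \ref{fact.inputs} and take $\tau=\|T_{p_c+\delta}\|$. Then $\|T_p\|\le\tau$ for all $\eps\in(0,\delta]$. Letting $r\to\infty$ in (E2) shows that $\theta\le C\eps$, so that
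\begin{equation}\label{eq.lambda}
\rho\le C\quad\text{and}\quad\rho\Lambda\le C\eps^2\qquad\text{for all }\eps\in(0,\delta].
\end{equation}
By (E1), the hypothesis of Lemma \ref{lem.enlarge} is satisfied for these values of $\eps$. We will use (E1) in the following form.

\begin{lemma}\label{lem.volume}
Set $c_1=c_0/2$. Then, for all $\eps\in(0,\delta]$,
$$\E\big[e^{c_1\eps^2|K|}-1;\,|K|<\infty\big]\le C\eps.$$
\end{lemma}

\begin{proof}
Set $\kappa=c_1\eps^2$. Since $e^{\kappa n}-1\le\sum_{k=1}^n\kappa e^{\kappa k}$, the expectation is at most
$$\sum_{k\ge1}\kappa e^{\kappa k}\,\P(k\le|K|<\infty)\le C\kappa\sum_{k\ge1}k^{-1/2}e^{-\kappa k}\le C\sqrt\kappa.\qedhere$$
\end{proof}

We are ready to prove the theorems from the introduction.

\begin{proof}[Proof of Theorem \ref{thm.tail}]
By \eqref{eq.lambda}, there is a constant $\beta\ge1$ such that $t=e^{-\beta}$ satisfies $t\rho\le1/2$ and $t\rho\Lambda\le c_1\eps^2/2$ for all $\eps\in(0,\delta]$. Set $a=c_1/(2\beta)$, and apply Proposition \ref{prop.comparison} with $f(\Gamma)=\exp(c_1\eps^2|\Gamma|/2)$. Using
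\begin{equation}\label{eq.elementary}
(e^x-1)e^y\le e^{x+y}-1\qquad\text{for }x,y\ge0,
\end{equation}
and then Lemma \ref{lem.volume}, we obtain
$$\E\left[\sum_{W\in\cM}\exp\big(\beta(a\eps^2|W|-|\partial_\omega W|)\big)\right]\le2\,\E\big[e^{c_1\eps^2|K|}-1;\,|K|<\infty\big]\le C\eps.$$
Define
$$Z=\sup_{W\in\cW}\big(a\eps^2|W|-|\partial_\omega W|\big).$$
By Lemma \ref{lem.enlarge}, almost surely on $\{|K|=\infty\}$, the supremum is unchanged if we restrict it to $\cM$. Hence, $\E[e^{\beta Z};|K|=\infty]\le C\eps$, and (E3) gives
$$\E\big[e^{\beta Z}\ \big|\ |K|=\infty\big]\le C.$$
The statement follows from Markov's inequality, because $\beta\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Suppose that $\eps\le\delta$. Almost surely on $\{|K|=\infty\}$, we have $Z<\infty$, and every $W\in\cW$ satisfies $|\partial_\omega W|\ge a\eps^2|W|-Z$. The degrees in $W$ add up to at most $\Delta|W|$, so $\Phi^*(K)\ge a\eps^2/\Delta$. As $V$ is countable, this holds for all infinite clusters simultaneously.

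For $\eps>\delta$, the lower bound follows from Theorem \ref{thm.old}, since $\log(1/\eps)\le\log(1/\delta)$. The upper bound is contained in Theorem \ref{thm.old}.
\end{proof}

\section{Application to the core}\label{sec.core}

We now apply Proposition \ref{prop.comparison} with a function $f$ that depends on the shape of a graph as well as on its size. This allows us to treat the cluster with its finite dangling parts removed.

\subsection{Definition and result}

The \emph{core} of an infinite connected graph $\Gamma$, denoted by $\Core(\Gamma)$, is the subgraph induced by the vertices at which two edge-disjoint rays start. The following description of the core is proved in the appendix.

\begin{lemma}\label{lem.structure}
Let $\Gamma$ be infinite, connected and locally finite, with $\Phi^*(\Gamma)>0$. Then $\Core(\Gamma)$ is infinite and connected. Each component of $\Gamma\setminus\Core(\Gamma)$ is finite, and is joined to the core by exactly one edge.
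\end{lemma}

By Theorem \ref{thm.main}, this applies to all infinite clusters, almost surely. For a finite cluster, we let the core be empty.

\begin{theorem}\label{thm.core}
Suppose that {\bf(C1)} and {\bf(C2)} hold. There are constants $a',c,C>0$ with the following properties.
\begin{enumerate}
\item For all $\eps\in(0,\delta]$, $v\in V$ and $u\ge0$,
$$\P\Big(|\partial_\omega W|\le a'\eps|W\cap\Core(K)|-u\text{ for some }W\in\cW\ \Big|\ |K|=\infty\Big)\le Ce^{-u}.$$
\item For every $p\in(p_c,1]$, almost surely, every infinite cluster $K$ satisfies
$$c(p-p_c)\le\Phi^*(\Core(K))\le C(p-p_c).$$
\end{enumerate}
\end{theorem}

A core vertex in $W$ has two edge-disjoint paths to the boundary of $W$. So, after the comparison, we need to bound the number of vertices of a finite cluster that have two edge-disjoint paths to a set of $m$ points. We will first compare this number with the size of a tree that spans the points, and then bound the size of that tree. The second step is related to the estimates on trees of bridges and skinny clusters in \cite{HH,HI}.

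\subsection{Vertices with two disjoint paths to a set}

For a finite non-empty set $S\subset V$, let $H(S)$ be the set of vertices from which there are two edge-disjoint open paths to $S$. The two paths may end at the same vertex, and $S\subset H(S)$. Note that $H(S)$ is increasing in both $S$ and $\omega$. The proof of the next lemma is in the appendix.

\begin{lemma}\label{lem.hull}
There are constants $C_1$, $c_2$ and $C$ such that, for all $\eps\in(0,\delta]$ and $x\in V$, the random variable
$$R_x=\sup\big\{(|H(S)|-C_1|S|)^+: x\in S,\ S\text{ finite and connected in }G\big\}$$
satisfies $\E[e^{c_2R_x}]\le C$.
\end{lemma}

For the rest of this section, we set $s=\lceil1/\eps\rceil$, so that $1/\eps\le s\le2/\eps$. Lemma \ref{lem.hull} allows us to extend (E2) from geodesics to arbitrary paths.

\begin{lemma}\label{lem.paths}
There is a constant $C_2$ such that, for all $\eps\in(0,\delta]$ and $x\in V$, the probability that an open path with $s$ edges starts at $x$ is at most $C_2\eps$.
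\end{lemma}

\begin{proof}
If $s<4C_1$, then $\eps>1/(4C_1)$ and there is nothing to prove, so suppose that $s\ge4C_1$. Consider an open path with $s$ edges from $x$ to a vertex $y$, and let $S$ be the vertex set of a shortest open path from $x$ to $y$. All vertices of the first path lie in $H(S)$. Hence,
$$s+1\le C_1|S|+R_x\le C_1(\Rad(K_x)+1)+R_x.$$
It follows that $R_x\ge s/2$ or $\Rad(K_x)\ge s/(4C_1)$. Both events have probability at most $C\eps$, by Lemma \ref{lem.hull} with Markov's inequality and by (E2) respectively.
\end{proof}

\subsection{Subtrees spanned by few vertices}

Let $L_k$ be the set of vertices at distance $k$ from $v$ in $K$. Fix an enumeration of $V$, and let the parent of $x\in L_k$, for $k\ge1$, be the first vertex of $L_{k-1}$ that is joined to $x$ by an open edge. This defines a spanning tree of $K$, rooted at $v$, whose $k$th generation is $L_k$. Let $N_k$ be the number of vertices in $L_k$ that have a descendant in $L_{k+s}$, and set
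$$N=\sum_{k\ge s}N_k.$$

For a non-empty finite set $X$ of vertices of $K$, let $S(X)$ consist of the vertices of $X$ and all their ancestors. A vertex of $S(X)$ that is not counted by $N$ is among the first $s$ or the last $s$ vertices on the ancestral line of some vertex of $X$. Therefore,
\begin{equation}\label{eq.span}
|S(X)|\le2s|X|+N.
\end{equation}

\begin{lemma}\label{lem.tall}
There is a constant $c_3$ such that, for all $\eps\in(0,\delta]$,
$$\E\big[e^{c_3\eps N}-1;\,|K|<\infty\big]\le C\eps.$$
\end{lemma}

\begin{proof}
Reveal $K$ generation by generation, and let $\cF_k$ be the $\sigma$-algebra generated by the states of the edges with an endpoint in $L_0\cup\dots\cup L_{k-1}$. The first $k+1$ generations of the tree are $\cF_k$-measurable. Given $\cF_k$, the other edges are still independent and open with probability $p$.

The vertices counted by $N_k$ are the starting points of vertex-disjoint open paths with $s$ edges, none of which has been revealed in $\cF_k$. By the BK inequality and Lemma \ref{lem.paths}, the conditional probability that all vertices of a given set $J\subset L_k$ are counted by $N_k$ is at most $(C_2\eps)^{|J|}$. Fix $z=\min(1,c_1/C_2)$. Summing over $J$ with weights $z^{|J|}$ gives
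$$\E\big[(1+z)^{N_k}\mid\cF_k\big]\le(1+zC_2\eps)^{|L_k|}\le e^{c_1\eps|L_k|}.$$
Hence, $\xi_k=N_k\log(1+z)-c_1\eps|L_k|$ is $\cF_{k+s}$-measurable and satisfies $\E[e^{\xi_k}\mid\cF_k]\le1$.

Let $\cA=\{L_s\ne\emptyset,\ |K|<\infty\}$. On $\cA$, define $Y_i=\sum_{l\ge0}\xi_{i+ls}$ for $s\le i<2s$; only finitely many terms are non-zero. The event $\{L_s\neq\emptyset\}$ belongs to $\cF_i$, so successive conditioning, Fatou's lemma and (E2) give
$$\E[e^{Y_i};\cA]\le\P(L_s\ne\emptyset)\le C\eps.$$
Since $\log(1+z)\ge z/2$ and $\eps/2\le1/s\le\eps$, we have
$$\frac1s\sum_{i=s}^{2s-1}Y_i\ge\frac{z\eps N}4-c_1\eps^2|K|\qquad\text{on }\cA.$$
By convexity of the exponential function, it follows that
$$\E\big[\exp(z\eps N/4-c_1\eps^2|K|);\cA\big]\le C\eps.$$
Moreover, by Lemma \ref{lem.volume},
$$\E\big[\exp(c_1\eps^2|K|);\cA\big]\le\P(\cA)+C\eps\le C\eps.$$
The Cauchy--Schwarz inequality now shows that $\E[e^{z\eps N/8};\cA]\le C\eps$. As $N=0$ when $L_s=\emptyset$, the lemma holds with $c_3=z/8$.
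\end{proof}

\subsection{Expansion of the core}

\begin{proof}[Proof of Theorem \ref{thm.core}]
We start with the first statement, so let $\eps\in(0,\delta]$. For a finite graph $\Gamma$ and a set $X$ of its vertices, let $H_\Gamma(X)$ be the set of vertices with two edge-disjoint paths to $X$ in $\Gamma$. Set
$$b=\min\Big(\frac1{4C_1},\frac{c_3}{3C_1},\frac{c_2}3\Big),\qquad f(\Gamma)=\max_{\emptyset\ne X\subset V(\Gamma)}\exp\big(b\eps|H_\Gamma(X)|-|X|\big).$$

We first bound $f$ from below on boundary-minimisers. Let $W\in\cM$, and let $X$ be the set of vertices of $W$ that are incident to $\partial_\omega W$. Then $1\le|X|\le|\partial_\omega W|$. For $x\in W\cap\Core(K)$, take two edge-disjoint open rays from $x$, and stop each of them just before it first leaves $W$. This shows that $x\in H_{\omega[W]}(X)$. Hence,
\begin{equation}\label{eq.flower}
f(\omega[W])\ge\exp\big(b\eps|W\cap\Core(K)|-|\partial_\omega W|\big).
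\end{equation}

Next, we bound $f$ from above on finite clusters. If $K$ is finite and $X$ is a non-empty set of its vertices, then $H_K(X)\subset H(S(X))$. The set $S(X)$ is connected and contains $v$. So, by \eqref{eq.span},
$$|H_K(X)|\le C_1(2s|X|+N)+R_v.$$
Since $2b\eps sC_1\le4bC_1\le1$, we obtain
\begin{equation}\label{eq.fupper}
f(K)\le\exp\big(bC_1\eps N+b\eps R_v\big)\le\exp\big((c_3\eps N+c_2\eps R_v)/3\big).
\end{equation}

By \eqref{eq.lambda}, there is a constant $\beta'\geq 0$ such that $t=e^{-\beta'}$ satisfies $t\rho\le1/2$ and $t\rho\Lambda\le c_1\eps^2/3$. We combine Proposition \ref{prop.comparison} with \eqref{eq.flower}, \eqref{eq.fupper} and \eqref{eq.elementary}, and then use convexity, to get
\begin{align*}
&\E\left[\sum_{W\in\cM}\exp\big(b\eps|W\cap\Core(K)|-(\beta'+1)|\partial_\omega W|\big)\right]\\
&\qquad\le2\,\E\Big[\exp\big((c_1\eps^2|K|+c_3\eps N+c_2\eps R_v)/3\big)-1;\,|K|<\infty\Big]\\
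&\qquad\le\frac23\,\E\Big[\big(e^{c_1\eps^2|K|}-1\big)+\big(e^{c_3\eps N}-1\big)+\big(e^{c_2\eps R_v}-1\big);\,|K|<\infty\Big].
\end{align*}
The first two terms contribute at most $C\eps$, by Lemmas \ref{lem.volume} and \ref{lem.tall}. So does the third, by Lemma \ref{lem.hull} and the inequality $e^{\eps y}-1\le\eps(e^y-1)$. Set $a'=b/(\beta'+1)$ and
$$Z'=\sup_{W\in\cW}\big(a'\eps|W\cap\Core(K)|-|\partial_\omega W|\big).$$
By Lemma \ref{lem.enlarge}, on $\{|K|=\infty\}$ this supremum may be restricted to $\cM$. Together with (E3), this gives $\E[e^{(\beta'+1)Z'}\mid|K|=\infty]\le C$, and the first statement follows from Markov's inequality.

We turn to the second statement. Since $V$ is countable, it suffices to work on the event that $K$ is infinite and $v\in\Core(K)$. Let $U\ni v$ be a finite connected subset of the core, and let $W$ be the union of $U$ and all components of $K\setminus\Core(K)$ that are adjacent to $U$. By Lemma \ref{lem.structure}, we have
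$$W\in\cW,\qquad W\cap\Core(K)=U,\qquad\partial_\omega W=\partial_{\Core(K)}U.$$
If $\eps\le\delta$, then $|\partial_{\Core(K)}U|\ge a'\eps|U|-Z'$ with $Z'<\infty$, so $\Phi^*(\Core(K))\ge a'\eps/\Delta$. If $\eps>\delta$, then $U\subset W$ gives $\Phi^*(\Core(K))\ge\Phi^*(K)$, which is at least $c\delta\eps$ by Theorem \ref{thm.main}.

For the upper bound, let $0<\phi<\Phi^*(\Core(K))$, so that $\phi<1$. Let $U_r$ be the ball of radius $r$ around $v$ in the core. For all large $r$, the set $U_r$ has at least $\phi|U_r|$ boundary edges in the core, and so $|U_{r+1}|\ge(1+\phi/\Delta)|U_r|$. Since $U_r\subset B(v,r)$, estimate (E4) implies that
$$\frac\phi{2\Delta}\le\log\Big(1+\frac\phi\Delta\Big)\le C\eps.\qedhere$$
\end{proof}

\appendix
\section{Proofs of technical results}

\begin{proof}[Proof of Lemma \ref{lem.pairing}]
Choose the pairs and the paths so that the total length is minimal. Suppose that two of the paths share an edge $\{y,y'\}$. Orient them so that both traverse this edge from $y$ to $y'$, and say that they run from $x_1$ to $x_1'$ and from $x_2$ to $x_2'$. Their initial parts form a walk from $x_1$ to $x_2$ through $y$, and their final parts form a walk from $x_1'$ to $x_2'$ through $y'$. Together, these walks are two steps shorter than the two paths. Erasing loops gives a pairing of smaller total length, which is a contradiction.
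\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.structure}]
Let $x$ be a vertex that is not in the core. By Menger's theorem, it lies in a finite set $D_x$ with exactly one boundary edge. Passing to the component of $x$, we may take $D_x$ to be connected. It contains no vertex of the core.

Suppose that the core is empty. If $D$ is a finite connected set with a single boundary edge, whose outer endpoint is $y$, then $D\cup D_y$ is a strictly larger set with the same properties. Iterating this shows that $\Phi^*(\Gamma)=0$. So the core is non-empty.

A vertex $x$ outside the core cannot have two edge-disjoint paths to the core, because both would use the boundary edge of $D_x$. Consequently, every path between two core vertices stays in the core, and the core is connected. For the same reason, each component of $\Gamma\setminus\Core(\Gamma)$ is joined to the core by only one edge. Consider such a component, and let $\{x,y\}$ be this edge, with $y$ in the core. Some ray from $y$ avoids $\{x,y\}$, and hence avoids the component. If the component were infinite, it would contain a ray from $x$, and then two edge-disjoint rays would start at $x$. So all components are finite. Since $\Gamma$ is infinite and locally finite, the core is infinite.
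\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.hull}]
Set $\lambda=1/(2\tau)$ and $\mu=\log(1+\lambda)$. We will show that, for every finite non-empty $S\subset V$ and every integer $k\ge0$,
\begin{equation}\label{eq.moments}
\E\big[|H(S)|^k\big]\le(4\tau^2)^k\big(|S|+k/\mu\big)^k.
\end{equation}
For each $y\in V$, enumerate the pairs of edge-disjoint paths from $y$ to $S$ in $G$. On the event $\{y\in H(S)\}$, let $\eta_y$ be the first pair whose edges are all open. For a pair $\eta$, write $V(\eta)$ for its set of vertices and $|\eta|$ for its number of edges, so that $|S\cup V(\eta)|\le|S|+|\eta|$.

We first prove that
\begin{equation}\label{eq.ears}
\sum_{y\in V}\E\big[e^{\mu|\eta_y|};\,y\in H(S)\big]\le4\tau^2|S|.
\end{equation}
This is a variant of the exponential decay in \cite[Proposition 3.2]{HL2}. For a path with $l$ edges, $(1+\lambda)^l$ is the sum of $\lambda^{|J|}$ over all subsets $J$ of its first $l$ vertices. A subset of size $j$ cuts the path into $j+1$ edge-disjoint paths, and different subsets give different sequences of cut points. Apply this to both paths of $\eta_y$, and sum over the cut points and the two endpoints in $S$. By the BK inequality,
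$$\E\big[(1+\lambda)^{|\eta_y|};\,y\in H(S)\big]\le\Big(\sum_{j\ge0}\lambda^j\,(T^{j+1}\one_S)(y)\Big)^2.$$
The operator $\sum_{j\geq0}\lambda^jT^{j+1}$ has norm at most $2\tau$, so summing over $y$ gives \eqref{eq.ears}.

We now prove \eqref{eq.moments} by induction on $k$, for all $S$ simultaneously. The case $k=0$ is trivial. Let $k\ge1$, and fix $y$ and a pair $\eta$. Conditionally on the edges of $\eta$ being open, $\{\eta_y=\eta\}$ is a decreasing event in the other edges. The set $H(S\cup V(\eta))$ contains $H(S)$ and is increasing in $\omega$. It does not depend on the edges of $\eta$, because paths can be stopped at their first visit to $S\cup V(\eta)$. Therefore, by the Harris inequality,
$$\E\big[|H(S)|^{k-1};\,\eta_y=\eta\big]\le\P(\eta_y=\eta)\,\E\big[|H(S\cup V(\eta))|^{k-1}\big].$$
Set $w=|S|+k/\mu$. By the induction hypothesis, and since $k-1\le\mu w$, the last expectation is at most
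$$(4\tau^2)^{k-1}(w+|\eta|)^{k-1}\le(4\tau^2w)^{k-1}e^{(k-1)|\eta|/w}\le(4\tau^2w)^{k-1}e^{\mu|\eta|}.$$
Summing over $\eta$ and $y$, and using \eqref{eq.ears}, we find that
$$\E\big[|H(S)|^k\big]\le(4\tau^2w)^{k-1}\,4\tau^2|S|\le(4\tau^2w)^k,$$
which is \eqref{eq.moments}.

By \eqref{eq.moments} and Markov's inequality,
$$\P\big(|H(S)|\ge4e\tau^2(|S|+k/\mu)\big)\le e^{-k}.$$
There are at most $\Delta^{2n}$ connected sets of size $n$ that contain $x$, since each is the range of a walk from $x$ with $2(n-1)$ steps. Set $d=\lceil2\log\Delta\rceil+1$ and $C_1=4e\tau^2(1+d/\mu)$. For an integer $j\ge0$, take $k=d|S|+j$ and use a union bound over $S$. This gives
$$\P\big(R_x>4e\tau^2j/\mu\big)\le\sum_{n\ge1}\Delta^{2n}e^{-dn-j}\le e^{-j}.$$
The lemma follows with $c_2=\mu/(8e\tau^2)$.
\end{proof}

\end{document}
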